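\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GR}{\Gamma_{\bR}}
\newcommand{\GC}{\Gamma_{\bC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Wh}{\mathrm{Wh}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Whittaker functions on $\GL(4,\bR)$ via Gaussian integrals]
{Whittaker functions on $\GL(4,\bR)$ and Bump--Friedberg test vectors via Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

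\begin{abstract}
We give a short proof of the formulas of Hirano, Ishii and Miyazaki for the minimal $\mathrm{O}(4)$-type Whittaker functions of all irreducible generic representations of $\GL(4,\bR)$. No system of differential equations is used. As an application, we reprove their test vector theorem for Bump--Friedberg integrals.
\end{abstract}

\maketitle

\section*{Introduction}

Exact evaluations of archimedean zeta integrals usually start from explicit formulas for Whittaker functions. For $\GL(4,\bR)$ such formulas were found by Hirano, Ishii and Miyazaki \cite{HIM}. This paper gives shorter proofs of both of their main results, for every irreducible generic representation:
\begin{itemize}
\item the Mellin--Barnes formulas for all Whittaker functions in the minimal $\mathrm{O}(4)$-type, \cite[Theorems 5.14--5.16]{HIM} (Theorem \ref{thm:EF});
\item the evaluation of the Bump--Friedberg integrals at their test vectors, \cite[Theorems 6.8--6.10]{HIM} (Theorem \ref{thm:BF}).
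\end{itemize}

The class one formula is due to Stade \cite{St1,St2}, and Ishii and Oda \cite{IO} treated all principal series. Ishii and Miyazaki \cite[Appendix A]{IM} derived such formulas from Jacquet's Godement sections \cite{J2}. Related recursions are given by Humphries \cite{Hu}, for newforms, and by Chen and Cheng \cite{CC}. Representations induced from discrete series have large minimal $\mathrm{O}(4)$-types. For these, the proof in \cite{HIM} derives the Capelli and Dirac--Schmid equations, reduces them to the class one system, and solves the resulting difference equations case by case.

\medskip

The proof here evaluates the Jacquet integral instead. We write the representation as a \emph{quotient} of a principal series, placing the two characters of the first discrete series in the first and last positions. Smaller $\mathrm{O}(4)$-types die in the quotient, so the minimal type can be lifted to the spherical vector times a product of minors. On the unipotent group, six of these minors are equal to $1$ or to a multiple of a simple root coordinate. In the Jacquet integral they only shift the parameters or differentiate once. At most one factor of another kind is needed, so everything reduces to the types $\wedge^k\bC^4$, where the integral is Gaussian.

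The outcome is a single integral which covers all cases. In its coordinates the Bump--Friedberg integrals reduce to one application of Barnes' second lemma.

\medskip

Several ingredients are known, although we prove them. Lemma \ref{lem:rec} is a form of the recursion in \cite{IM}, whose class one case is Givental's integral (see \cite{GLO}). Lemma \ref{lem:FE} is a case of Jacquet's functional equation \cite{J1}. The integral \eqref{eq:bracket} with $P=1$ is Stade's formula \cite{St1}. Multiplication by finite dimensional matrix coefficients is the usual device behind translation functors \cite{Zu}. The use of generators rather than a basis, the final continuation in the parameters, and the test vectors are taken from \cite{HIM}; for principal series the test vectors go back to \cite{St2,Is}. Jin, Liu and Sun \cite{JLS} have recently proved the general local functional equation of the Bump--Friedberg integrals, which we do not use.

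\section{Basic objects}

\subsection{Groups and principal series}
Let $i=\sqrt{-1}$, $G_n=\GL(n,\bR)$ and $K_n=\mathrm{O}(n)$. Let $N_n$ be the upper unipotent group and $A_n$ the positive diagonal group. We omit the index $n=4$. For $a\in A_n$ put $y_j=a_j/a_{j+1}$ and $a^\mu=\prod a_j^{\mu_j}$, and let $\rho_j=\frac{n+1}2-j$. Put $\psi(t)=e^{2\pi it}$ for $t\in\bR$ and $\psi(x)=\psi(\sum x_{j,j+1})$ for $x\in N_n$.

For $\mu\in\bC^n$ and $e\in\bZ^n$, let $I(\mu,e)$ be the space of smooth functions on $G_n$ with
\[
f(\ell g)=\prod_j\sgn(\ell_{jj})^{e_j}|\ell_{jj}|^{\mu_j-\rho_j}f(g)
\]
for all \emph{lower} triangular $\ell\in G_n$. The Jacquet integral
\[
Jf(g)=\int_{N_n}f(xg)\psi(x)^{-1}dx
\]
converges absolutely when $\mathrm{Re}\,\mu_1<\dots<\mathrm{Re}\,\mu_n$.

\subsection{Generalized principal series and Whittaker functions}
Let $\chi_{(\nu,\delta)}=\sgn^\delta|\cdot|^\nu$ with $\delta\in\{0,1\}$. For $\kappa\ge2$ let $D_{(\nu,\kappa)}$ be the essentially discrete series representation of $G_2$ of weight $\kappa$ on which a scalar $t>0$ acts by $t^{2\nu}$. Let $\Pi_\sigma$ be smoothly induced from an upper parabolic subgroup of $G$, with $\sigma$ as follows.
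\begin{itemize}
\item Case 1: $\sigma=\chi_{(\nu_1,\delta_1)}\boxtimes\dots\boxtimes\chi_{(\nu_4,\delta_4)}$ with $\delta_1\ge\dots\ge\delta_4$. Put $\kappa_1=\delta_1-\delta_4$ and $\kappa_2=\delta_2-\delta_3$. In subcase (i) all $\delta_j$ agree, and in (ii), (iii), (iv) their sum is $1,2,3$.
\item Case 2: $\sigma=D_{(\nu_1,\kappa_1)}\boxtimes\chi_{(\nu_2,\delta_2)}\boxtimes\chi_{(\nu_3,\delta_3)}$ with $\delta_2\ge\delta_3$. Put $\kappa_2=\delta_2-\delta_3$, which is $0$ in subcase (i) and $1$ in (ii).
\item Case 3: $\sigma=D_{(\nu_1,\kappa_1)}\boxtimes D_{(\nu_2,\kappa_2)}$ with $\kappa_1\ge\kappa_2$. Put $\delta_3=0$.
\end{itemize}
We set $d=\kappa_1-\kappa_2$ and $\beta_j=\nu_j+\frac{\kappa_j-1}2$. We use three standard facts.
\begin{itemize}
\item[(F1)] Every irreducible generic representation of $G$ is some $\Pi_\sigma$ \cite{Ko,Vo,SV}.
\item[(F2)] The continuous $\psi$-Whittaker functionals on $\Pi_\sigma$ or $I(\mu,e)$ form a line, whether or not the representation is irreducible. The line is spanned by the continued Jacquet integral. In the compact picture this is entire in $\nu$ or $\mu$, and jointly continuous in the parameter and the vector \cite[\S\S15.4, 15.6]{Wa}.
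\item[(F3)] Let $n=2$. If $\mu_1-\mu_2\notin\bZ$, exchanging the two characters preserves the isomorphism class of $I(\mu,e)$. If $\mu=(\nu+\frac{\kappa-1}2,\nu-\frac{\kappa-1}2)$ and $e_1+e_2\equiv\kappa\bmod2$, then $D_{(\nu,\kappa)}$ is a quotient of $I(\mu,e)$ \cite[\S5]{JL}.
\end{itemize}
The $K$-finite Whittaker functions given by (F2) are those of moderate growth. We denote their space by $\Wh(\Pi_\sigma)$.

\subsection{A family of integrals and their Mellin--Barnes kernels}
Put $\GR(s)=\pi^{-s/2}\Gamma(s/2)$, $\GC(s)=\GR(s)\GR(s+1)$, $(x)_n=\Gamma(x+n)/\Gamma(x)$ and
\[
B(x,x')=\frac{\GR(x)\GR(x')}{\GR(x+x')}=2\int_0^{\pi/2}(\sin\theta)^{x-1}(\cos\theta)^{x'-1}d\theta .
\]
Fix $y_1,y_2,y_3>0$. For $\theta_1,\theta_2\in(0,\frac\pi2)$ and $p_1,\dots,p_4>0$ put
\begin{gather*}
S_j=\sin\theta_j,\qquad C_j=\cos\theta_j,\qquad u=S_1S_2,\\
Y_1=\frac{y_1}{S_1},\quad Y_2=\frac{y_2}{C_1C_2},\quad Y_3=\frac{y_3}{S_2},\quad Y_4=uY_2,\qquad p_j'=\frac{Y_j}{p_j}.
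\end{gather*}
For parameters $\alpha\in\bC^4$, $\gamma,\gamma'\in\bC$ and a Laurent polynomial $P$ in the $p_j,p_j',S_j,C_j$, define
\begin{equation}\label{eq:bracket}
\begin{split}
\langle P\rangle(y)=\int P\cdot{}&(p_1p_2p_3)^{\alpha_1}(p_1'p_2'p_3')^{\alpha_2}p_4^{\alpha_3}p_4'^{\,\alpha_4}(C_1S_2)^{\gamma}(Y_3C_2)^{\gamma'}\\
&\times\prod_{j=1}^4e^{-\pi(p_j^2+p_j'^2)}\frac{2\,dp_j}{p_j}\prod_{j=1}^2\frac{2\,d\theta_j}{S_jC_j}.
\end{split}
\end{equation}
Locally uniformly in $y$, each of $p_j,p_j',S_j,C_j$ and its inverse is bounded by a polynomial in $\sum(p_j^2+p_j'^2)$. So the integral converges and is entire in the parameters. Let $V[P](s)=\int\langle P\rangle\prod_{j=1}^3 2y_j^{s_j-1}dy_j$ for large $\mathrm{Re}\,s_j$.

\begin{lem}\label{lem:Mellin}
Let $P=S_1^{n_1}C_1^{n_2}S_2^{n_3}C_2^{n_4}\prod_jp_j^{m_j}p_j'^{\,m_j'}$. Put
\begin{align*}
H_j(s)&=\GR(s+\alpha_1+m_j)\GR(s+\alpha_2+m_j')\qquad(j\le3),\\
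H_4(s)&=\GR(s+\alpha_3+m_4)\GR(s+\alpha_4+m_4').
\end{align*}
Then $\langle P\rangle$ is the inverse Mellin transform of
\begin{equation}\label{eq:V}
\begin{split}
V[P]=\frac1{4\pi i}\int&H_1(s_1)H_2(s_2-q)H_3(s_3+\gamma')H_4(q)\,B(s_1-q+n_1,s_2+\gamma+n_2)\\
&\times B(s_3-q+\gamma+n_3,s_2+\gamma'+n_4)\,dq .
\end{split}
\end{equation}
The path is a vertical line with the poles of $H_4(q)$ on its left and all others on its right.
\end{lem}
\begin{proof}
Set aside the factor $Y_3^{\gamma'}$. The integral over $p_j$ is then a function $h_j(Y_j)$ with $2\int h_j(Y)Y^{s-1}dY=H_j(s)$. Write $h_4(uY_2)=\frac1{4\pi i}\int H_4(q)(uY_2)^{-q}dq$, integrate over $Y_1,Y_2,Y_3$ in place of $y_1,y_2,y_3$, and then over $\theta_1,\theta_2$. This gives \eqref{eq:V}, with absolute convergence. Since $y_j\partial\langle P\rangle/\partial y_j$ is again of the form \eqref{eq:bracket}, $V[P]$ decays rapidly on vertical lines and Mellin inversion applies.
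\end{proof}

The formulas $2\pi\GR(s+2)=s\GR(s)$ and $2\int_0^\infty e^{-\pi(p^2+Y^2/p^2)}dp=e^{-2\pi Y}$ give two rules.
\begin{itemize}
\item[(R1)] Multiplying a monomial by $2\pi p_j^2$ or $2\pi p_j'^2$ multiplies the integrand of \eqref{eq:V} by the argument of the corresponding factor $\GR$.
\item[(R2)] Let $\alpha_1=\alpha_2$ and $j\le3$. Suppose that $p_j,p_j'$ enter a monomial as $p_jY_j^m$ or as $p_j'Y_j^m$. Both choices give $h_j(Y)=Y^{\alpha_1+m}e^{-2\pi Y}$ and $H_j(s)=\GC(s+\alpha_1+m)$. Multiplication by $2\pi Y_j$ multiplies the integrand by the argument of this $\GC$. The same holds for $j=4$, with $\alpha_3$ for $\alpha_1$, if $\alpha_3=\alpha_4$.
\end{itemize}

\begin{lem}\label{lem:Poch}
Suppose that $P$ does not involve $p_2,p_2',p_4,p_4'$. Then
\[
V[P(p_2'p_4+up_2p_4')]=(2\pi)^{-1}(s_2+\alpha_2+\alpha_4-1)\,V[Pp_4/p_2'],
\]
and likewise with $(p_4,\alpha_3)$ and $(p_4',\alpha_4)$ exchanged. If $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$, then
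\[
V[Pp_2p_4(1+u)^n]=(2\pi)^{-n}(s_2+\alpha_1+\alpha_3-n)_n\,V[Pp_2p_4Y_2^{-n}].
\]
\end{lem}
\begin{proof}
Since $u=Y_4/Y_2$, we have $p_2'p_4+up_2p_4'=(p_4/p_2')(p_2'^2+p_4'^2)$ and $1+u=(Y_2+Y_4)/Y_2$. Apply (R1), or (R2) $n$ times. At each step $q$ cancels in the sum of the two arguments.
\end{proof}

\section{The minimal $K$-types}

Let $\xi_1,\dots,\xi_4$ be the standard basis of $\bC^4$ and $\xi_{jk}=\xi_j\wedge\xi_k$. Consider the $K$-module
\[
\cT=(\bC^4)^{\otimes d}\otimes(\wedge^2\bC^4)^{\otimes\kappa_2}\otimes{\det}^{\delta_3}
\]
and its quotient $\cR=\Sym^d(\bC^4)\otimes\Sym^{\kappa_2}(\wedge^2\bC^4)\otimes\det^{\delta_3}$. The latter has the basis $\xi^l=\prod_j\xi_j^{l_j}\prod_{j<k}\xi_{jk}^{l_{jk}}$, where $\sum l_j=d$ and $\sum l_{jk}=\kappa_2$. To remove signs we use
\[
\eta_j=i^j\xi_j,\qquad\eta_{jk}=i^{j+k-3}\xi_{jk},\qquad\text{so that}\quad
\xi^l=i^{-l_1+l_3-l_{13}+l_{24}}(-1)^{l_2+l_{14}+l_{23}}\eta^l .
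\]
We regard the indices $j$ and $jk$ as subsets $T$ of $\{1,2,3,4\}$, with complement $T^c$.

Let $\cC$ be the set of pairs $(\zeta,\zeta\wedge\zeta')$, where $\zeta,\zeta'$ span a totally isotropic plane in $\bC^4$. View the $\xi_j,\xi_{jk}$ as coordinates of such pairs, and let $\cI$ be the ideal of polynomials vanishing on $\cC$.

\begin{lem}\label{lem:K}
The space $\Hom_K(\cT,\Pi_\sigma)$ is a line. Its elements factor through $\cR/(\cR\cap\cI)$.
\end{lem}
\begin{proof}
Twisting by $\sgn(\det)^{\delta_3}$ removes the factor $\det^{\delta_3}$. In case 1 we then have the irreducible module $\cT=\cR=\wedge^k\bC^4$, where $k$ is the number of odd characters. So $\cR\cap\cI=0$. Each character of $\{\pm1\}^4$ with $k$ odd components occurs once in $\cT$, and Frobenius reciprocity applies.

In cases 2 and 3, $\Pi_\sigma$ is induced from a representation $\pi_1\boxtimes\pi_2$ of $G_2\times G_2$, so the space is $\Hom_{K_2\times K_2}(\cT,\pi_1\boxtimes\pi_2)$. The $\mathrm{SO}(2)^2$-weights $(m_1,m_2)$ satisfy $|m_j|\ge\kappa_j$ in $\pi_1\boxtimes\pi_2$, and $|m_1|+|m_2|\le\kappa_1+\kappa_2$ in $\cT$. Only $(\pm\kappa_1,\pm\kappa_2)$ are common to both. In $\cT$ these weight spaces are spanned by
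\[
\zeta^{\otimes d}\otimes(\zeta\wedge\zeta')^{\otimes\kappa_2},\qquad\zeta=\xi_1\pm i\xi_2,\quad\zeta'=\xi_3\pm i\xi_4 .
\]
Their sum is an irreducible $K_2\times K_2$-module which occurs once in $\pi_1\boxtimes\pi_2$. The projection onto it is given by evaluations at points of $\cC$, and $\cC$ is $K$-stable.
\end{proof}

The image of a nonzero element of this line is irreducible of highest weight $(\kappa_1,\kappa_2)$. It is the minimal $K$-type of $\Pi_\sigma$. In \cite{HIM} this type is presented as a quotient of $\cR$ by relations that vanish on $\cC$, and the class of $\xi^l$ is called $u_l$.

An isotropic plane is self-dual or anti-self-dual. So at each point of $\cC$ we have $\eta_{T^c}=\pm\eta_T$, with the same sign for all pairs $T$. Together with $\sum_k\xi_{1k}^2=0$ and the Pl\"ucker relation, this gives modulo $\cI$, for all pairs $T,U$,
\begin{equation}\label{eq:rel}
\eta_T\eta_U\equiv\eta_{T^c}\eta_{U^c},\qquad\eta_{14}^2\equiv\eta_{13}^2-\eta_{12}^2,\qquad\eta_{14}\eta_{23}\equiv\eta_{13}\eta_{24}-\eta_{12}\eta_{34}.
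\end{equation}
These relations rewrite any product of two of $\eta_{14},\eta_{23},\eta_{24},\eta_{34}$ in terms with at most one such factor. Hence:

\begin{lem}\label{lem:span}
Modulo \eqref{eq:rel}, $\cR$ is spanned by the $\eta^l$ with $l_{14}+l_{23}+l_{24}+l_{34}\le1$.
\end{lem}

\section{Jacquet integrals of principal series}

\subsection{A recursion}
For a matrix $g$ and index sets $U,T$ of the same size, put
\[
\Delta_{U,T}(g)=\det(i^{k-j}g_{jk})_{j\in U,\,k\in T}.
\]
These minors satisfy the Cauchy--Binet formula, and $g\eta_T=\sum_U\Delta_{U,T}(g)\eta_U$.

Let $e\in\{0,1\}^n$, $E=\{j\mid e_j=1\}$ and $|T|=|E|$. Let $f^T_{\mu,e}\in I(\mu,e)$ be the function equal to $\Delta_{E,T}$ on $K_n$, and put
\[
W^T_{\mu,e}=\Gamma(\mu,e)\,Jf^T_{\mu,e},\qquad\Gamma(\mu,e)=\prod_{j<k}\GR(\mu_k-\mu_j+1+|e_j-e_k|).
\]
For $e=0$ we write $f_\mu$ and $W_\mu$. Jacobi's formula for complementary minors reads $\Delta_{U^c,T^c}(k)=\det k\cdot\Delta_{U,T}(k)$ for $k\in K_n$. Therefore
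\begin{equation}\label{eq:equiv}
W^T_{\mu,e}(gk)=\sum_UW^U_{\mu,e}(g)\Delta_{U,T}(k),\qquad W^{T^c}_{\mu,1-e}=\sgn(\det)\,W^T_{\mu,e}.
\end{equation}

\begin{lem}\label{lem:rec}
Assume $\mathrm{Re}\,\mu_1<\dots<\mathrm{Re}\,\mu_n$. Let $\mu',e'$ be $\mu,e$ without their last entries, and let $\rho'$ be the $\rho$ of $G_{n-1}$. For $a\in A_n$ and $b\in A_{n-1}$ let $X$ be the $(n-1)\times n$ matrix with $X_{jj}=a_j/b_j$, $X_{j,j+1}=b_j/a_{j+1}$ and all other entries zero. Then
\[
a^{-\rho}W^T_{\mu,e}(a)=\int_{A_{n-1}}\sum_Ub^{-\rho'}W^U_{\mu',e'}(b)\,X_{U,T}\,e^{-\pi\|X\|^2}\Bigl(\frac{\det a}{\det b}\Bigr)^{\mu_n}\prod_j\frac{2\,db_j}{b_j}.
\]
Here $\|X\|^2=\sum X_{jk}^2$, and $X_{U,T}$ is the ordinary minor of $X$ on $U\times T$ if $e_n=0$, and on $U^c\times T^c$ if $e_n=1$.
\end{lem}
\begin{proof}
By \eqref{eq:equiv} we may assume $e_n=0$. Write $h\in G_{n-1}$ as $k\ell$ or as $kr$, with $k\in K_{n-1}$ and with $\ell$ lower and $r$ upper triangular, both with positive diagonal. A Haar measure is
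\[
dh=\prod_j(2\ell_{jj}^{\,j-n})\,d\ell\,dk=\prod_j(2r_{jj}^{-j})\,dr\,dk,
\]
where $d\ell,dr$ are Lebesgue measures and $\int dk=1$. Let $g^\flat$ consist of the first $n-1$ rows of $g$. We claim that
\begin{multline*}
\frac{\Gamma(\mu,e)}{\Gamma(\mu',e')}f^T_{\mu,e}(g)=|\det g|^{\mu_n+\frac{n-1}2}\\
\times\int_{G_{n-1}}\sum_Uf^U_{\mu',e'}(h^{-1})\Delta_{U,T}(hg^\flat)\,e^{-\pi\|hg^\flat\|^2}|\det h|^{\mu_n+\frac n2}dh .
\end{multline*}
Both sides transform alike under lower triangular matrices on the left and $K_n$ on the right, so take $g=1$. For $h=k\ell$ the sum equals $\Delta_{E,T}(\ell1^\flat)\prod\ell_{jj}^{\rho_j'-\mu_j}$. A minor has degree at most one in each entry, so integrating over the off-diagonal entries sets them to zero. What remains is $\prod_{j<n}\GR(\mu_n-\mu_j+1+e_j)$ if $T=E$, and zero otherwise. This proves the claim.

Now apply $J$. The double integral converges absolutely, by comparison with the case $e=0$. For $x\in N_n$ write $x^\flat=x'(1_{n-1},z)$ with $x'\in N_{n-1}$ and $z\in\bR^{n-1}$, and replace $h$ by $hx'^{-1}$. The integral over $x'$ turns $f^U_{\mu',e'}$ into $Jf^U_{\mu',e'}$. The integrand is left $K_{n-1}$-invariant in $h$, so take $h=r$ with $r_{jj}=b_j^{-1}$.

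The matrix $Z=r(1_{n-1},z)a$ is upper triangular with $Z_{jj}=a_j/b_j$. Take its entries above the diagonal as variables; the Jacobian factor is $\det b\prod a_j^{1-j}$. The characters coming from $Jf^U_{\mu',e'}(r^{-1})$ and $\psi(-z_{n-1})$ combine to $\psi(-\sum Z_{j,j+1}b_j/a_{j+1})$. Gaussian integration therefore produces $e^{-\pi\|X\|^2}$. In the minor it replaces $Z_{j,j+1}$ by $-ib_j/a_{j+1}$ and the higher entries by zero, so $\Delta_{U,T}(Z)$ becomes $X_{U,T}$. The remaining powers are $\prod a_j^{\mu_n+\rho_j}\prod b_j^{-\mu_n-\rho_j'}$.
\end{proof}

\subsection{The functional equation}

\begin{lem}\label{lem:FE}
$W^T_{\mu,e}$ is invariant under permutations of the pairs $(\mu_j,e_j)$.
\end{lem}
\begin{proof}
For $n=2$, Lemma \ref{lem:rec} gives
\[
W^T_{\mu,e}(a)=a^\rho a_2^{\mu_1+\mu_2}\int_0^\infty P\,p^{\mu_2}p'^{\,\mu_1}e^{-\pi(p^2+p'^2)}\frac{2\,dp}p,\qquad pp'=y_1 .
\]
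Here $P=1$ if $e_1=e_2$. For $T=1,2$ we have $P=p,p'$ if $e=(1,0)$, and $P=p',p$ if $e=(0,1)$. Exchanging $p$ and $p'$ proves the assertion. The formula also shows that $|\det|^{-(\mu_1+\mu_2)/2}W^T_{\mu,e}$ is bounded if $|\mathrm{Re}(\mu_1-\mu_2)|<1$.

For the transposition $(j,j+1)$ in general, first integrate $\Gamma(\mu,e)f^T_{\mu,e}$ over the $j$-th simple root group only, and call the result $F^T$. These functions are left invariant under the radical of the lower parabolic subgroup with one block $G_2$ at $\{j,j+1\}$. They transform by $\psi$ under the root group, and under $K_n$ as in \eqref{eq:equiv}. So they are determined by their values on $A_n$. There $F^T$ vanishes unless $T$ and $E$ agree outside $\{j,j+1\}$, in which case it is the above function on $G_2$ times factors invariant under the transposition. Thus $F^T$ is invariant.

It remains to integrate $F^T$ over the opposite radical. By the bound above, this integral is dominated by a standard intertwining integral. It converges locally uniformly when $|\mathrm{Re}(\mu_j-\mu_{j+1})|<1$ and $\mathrm{Re}(\mu_m-\mu_k)$ is large for all other $k<m$. This connected region meets the domains of convergence for both orderings, and the lemma follows by continuation.
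\end{proof}

\subsection{The case $n=4$}
Put $(z_1,z_2,z_3,z_4)=(S_1C_2,\,C_2,\,C_1,\,C_1S_2)$ and
\[
\Omega_1=p_1'p_2'p_3'z_1,\quad\Omega_2=p_1p_2'p_3'z_2,\quad\Omega_3=p_1p_2p_3'z_3,\quad\Omega_4=p_1p_2p_3z_4,
\]
\begin{align*}
\Omega_{12}&=p_1p_2p_3p_4'C_1C_2,&\Omega_{34}&=p_1'p_2'p_3'p_4C_1C_2,\\
\Omega_{13}&=p_1p_3(p_2'p_4'+up_2p_4),&\Omega_{24}&=p_1'p_3'(p_2p_4+up_2'p_4'),\\
\Omega_{14}&=p_1p_3'(S_1p_2p_4+S_2p_2'p_4'),&\Omega_{23}&=p_1'p_3(S_1p_2'p_4'+S_2p_2p_4).
\end{align*}

\begin{prop}\label{prop:ps}
Let $\gamma=\alpha_1+\alpha_2$ and $\gamma'=\alpha_3+\alpha_4$. Then $W^T_{\alpha,e}(a)=a^\rho a_4^{\gamma+\gamma'}\langle P\rangle(y)$, where
\begin{itemize}
\item $P=1$ if $e=0$;
\item $P=\Omega_T$ if $e=(1,0,0,0)$ or $(0,1,1,0)$;
\item $P=Y_2Y_3S_1C_2^2$ for $T=12$ and $P=Y_1Y_3C_1C_2$ for $T=23$, if $e=(1,1,0,0)$.
\end{itemize}
\end{prop}
\begin{proof}
Reverse the order of the characters by Lemma \ref{lem:FE}. By continuation we may assume that Lemma \ref{lem:rec} applies. Use it to remove $\alpha_1,\alpha_2,\alpha_3$ in turn, with variables $b\in A_3$, $c\in A_2$, $c_0\in A_1$. Put $\tan\theta_1=c_1/a_2$ and $\tan\theta_2=a_3/c_2$. The three matrices $X$ take the form
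\[
\begin{pmatrix}p_1&p_1'S_1&0&0\\0&p_2C_1&p_2'C_2&0\\0&0&p_3S_2&p_3'\end{pmatrix},\quad
\begin{pmatrix}p_1'C_1&p_2S_1&0\\0&p_2'S_2&p_3C_2\end{pmatrix},\quad
\begin{pmatrix}p_4&p_4'\end{pmatrix}
\]
with $p_jp_j'=Y_j$. The measure and the Gaussian become those of \eqref{eq:bracket}. So do the powers, since $c_2=Y_3C_2a_4$ and
\[
\frac{\det a}{\det b}=p_1p_2p_3z_4a_4,\quad\frac{\det b}{\det c}=p_1'p_2'p_3'z_4a_4,\quad\frac{\det c}{c_0}=p_4c_2,\quad c_0=p_4'c_2 .
\]

It remains to multiply the minors. For $e=(1,0,0,0)$ we get the minor of the first matrix on the columns $T^c$. For $e=(1,1,0,0)$ we get that of the second matrix times the first. For $e=(0,1,1,0)$ the last two matrices contribute
\[
p_3C_2p_4',\qquad p_2S_1p_4+p_2'S_2p_4',\qquad p_1'C_1p_4
\]
for $U=12,13,23$. Multiply these by the minors of the first matrix on $U\times T$ and add. With $S_j^2+C_j^2=1$ this gives $\Omega_T$.
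\end{proof}

\subsection{Multiplication by minors}
For $f\in I(\mu,e)$ put $\widehat Jf(y)=a^{-\mu-\rho}Jf(a)$. Let $D_j=-(2\pi)^{-1}\partial/\partial y_j$.

\begin{lem}\label{lem:shift}
Let $k\in\bZ^4$, and let $\Delta$ be a smooth function on $G$ with $\Delta(\ell g)=\prod\ell_{jj}^{k_j}\Delta(g)$ for lower triangular $\ell$. Suppose that $\Delta(x)=\prod_j(ix_{j,j+1})^{n_j}$ on $N$. Then $\Delta f\in I(\mu+k,e+k)$ and $\widehat J(\Delta f)=D_1^{n_1}D_2^{n_2}D_3^{n_3}\widehat Jf$.
\end{lem}
\begin{proof}
Conjugating by $a$ gives $\widehat Jf(y)=\int_Nf(x)\psi(-\sum y_jx_{j,j+1})\,dx$. This proves the formula when all $\mathrm{Re}(\mu_{j+1}-\mu_j)$ are large. By (F2) it continues to all $\mu$ as an identity of distributions in $y$, and both sides are smooth.
\end{proof}

The lemma applies to all products of the following six functions.
\begin{equation}\label{eq:six}
\begin{array}{c|c|c}
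\Delta(g)&k&\text{values on }N\\\hline
\Delta_{1,1}(g),\ \Delta_{1,2}(g)&(1,0,0,0)&1,\ ix_{12}\\
\Delta_{12,12}(g),\ \Delta_{12,13}(g)&(1,1,0,0)&1,\ ix_{23}\\
\Delta_{4,4}({}^tg^{-1}),\ \Delta_{4,3}({}^tg^{-1})&(0,0,0,-1)&1,\ ix_{34}
\end{array}
\end{equation}
If $\Delta$ is as in one of these rows, but with an arbitrary column set $T$, and if $e_j=|k_j|$, the definitions give
\begin{equation}\label{eq:one}
\Delta f_\lambda=f^T_{\lambda+k,e},\qquad\Gamma(\lambda,0)=\Gamma(\lambda+k,e).
\end{equation}

\section{Explicit formulas of Whittaker functions}

Let $w_T$ be $\Omega_T$ with all $p_j,p_j'$ replaced by $1$:
\[
w_{12}=w_{34}=C_1C_2,\qquad w_{13}=w_{24}=1+u,\qquad w_{14}=w_{23}=S_1+S_2 .
\]
Put $z^l=\prod z_j^{l_j}$ and $w^l=\prod w_{jk}^{l_{jk}}$. Unless stated otherwise, the parameters of \eqref{eq:bracket} are from now on those of the following table, which also defines $P_l$.
\[
\begin{array}{l|c|c|c|c}
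\text{case}&\alpha&\gamma&\gamma'&P_l\\\hline
\text{1-(i)}&(\nu_1,\nu_2,\nu_3,\nu_4)&\nu_1+\nu_2&\nu_3+\nu_4&1\\
\text{1-(ii)}&(\nu_1,\nu_2,\nu_3,\nu_4)&\nu_1+\nu_2&\nu_3+\nu_4&\Omega_T\\
\text{1-(iii)}&(\nu_3,\nu_1,\nu_2,\nu_4)&\nu_1+\nu_3&\nu_2+\nu_4&\Omega_T\\
\text{1-(iv)}&(\nu_4,\nu_2,\nu_3,\nu_1)&\nu_2+\nu_4&\nu_1+\nu_3&\Omega_T\\
\text{2-(i)}&(\beta_1,\beta_1,\nu_2,\nu_3)&2\nu_1&\nu_2+\nu_3&p_1p_2p_3z^l\\
\text{2-(ii)}&(\beta_1,\beta_1,\nu_2,\nu_3)&2\nu_1&\nu_2+\nu_3&z^l\Omega_T\\
\text{3}&(\beta_1,\beta_1,\beta_2,\beta_2)&2\nu_1&2\nu_2&p_1p_2p_3p_4z^lw^l
\end{array}
\]
In case 1, $T$ is given by $\eta^l=\eta_T$. In case 2-(ii) it is the pair with $l_T=1$.

\subsection{Reduction to principal series}
Call $\nu$ \emph{general} if it is real and $\nu_j-\nu_k\notin\frac12\bZ$ for $j\ne k$. In this subsection we are in case 2 or 3, with $\delta_3=0$ and $\nu$ general. For $0\le m\le d$ put
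\[
\mu=(\beta_1,\ \alpha_3,\ \gamma'-\alpha_3,\ \gamma-\beta_1),\qquad k(m)=(m+\kappa_2,\ \kappa_2,\ 0,\ m-d).
\]
Define a $K$-homomorphism $F_m\colon\cT\to I(\mu,k(m))$ by sending the tensor $\eta_{t_1}\otimes\dots\otimes\eta_{t_d}\otimes\eta_{T_1}\otimes\dots\otimes\eta_{T_{\kappa_2}}$ to
\[
f_{\mu-k(m)}(g)\prod_{j\le m}\Delta_{1,t_j}(g)\prod_{j>m}\Delta_{4,t_j}({}^tg^{-1})\prod_{j}\Delta_{12,T_j}(g).
\]
Put $\varphi_m=\Gamma(\mu-k(m),0)\,J\circ F_m$. The gamma factor is finite, since each of its arguments is $2$ or is not an integer.

\begin{lem}\label{lem:phi}
The map $\varphi_m$ takes values in $\Wh(\Pi_\sigma)$ and does not depend on $m$.
\end{lem}
\begin{proof}
By (F3) and induction in stages, we may reorder $\mu$ as $(\mu_2,\mu_3,\mu_1,\mu_4)$. The last two characters give $D_{(\nu_1,\kappa_1)}$ as a quotient, and the first two give the representation $\pi_2$ in the proof of Lemma \ref{lem:K}. Exchanging the two blocks turns the lower parabolic subgroup into the upper one. So $\Pi_\sigma$ is a quotient of $I(\mu,k(m))$. By (F2), $J$ is a multiple of the pullback of the Whittaker map of $\Pi_\sigma$. This proves the first assertion, and by Lemma \ref{lem:K} the $\varphi_m$ lie in one line.

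For $m<d$ let $v=\eta_1^{\otimes(m+1)}\otimes\eta_4^{\otimes(d-m-1)}\otimes\eta_{12}^{\otimes\kappa_2}$ and
\[
\lambda=\mu-k(m+1)+(1,0,0,0)=\mu-k(m)-(0,0,0,1).
\]
Apply \eqref{eq:one} to the $(m+1)$-st factor of $v$ and Lemma \ref{lem:shift} to the others:
\[
\varphi_{m+1}(v)(a)=a^{\mu-\lambda}W^1_{\lambda,(1,0,0,0)}(a),\qquad\varphi_m(v)(a)=a^{\mu-\lambda}W^1_{\lambda,(0,0,0,1)}(a).
\]
Since $\lambda_1=\lambda_4$, these are equal by Lemma \ref{lem:FE}. They are positive by Proposition \ref{prop:ps}. Hence $\varphi_m=\varphi_{m+1}$.
\end{proof}

By Lemma \ref{lem:K} this common map $\varphi$ is defined on $\cR$ and respects \eqref{eq:rel}.

\begin{prop}\label{prop:general}
For all $l$ we have $\varphi(\eta^l)(a)=a^\rho a_4^{\gamma+\gamma'}\langle P_l\rangle(y)$.
\end{prop}
\begin{proof}
We may take $a_4=1$, so that $a_1=Y_1Y_2Y_3z_1z_4$ and $a_3=Y_3S_2$. We compute with $\varphi_m$ for $m=l_1+l_2$, placing the factors $\eta_1,\eta_2$ first.

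If $\kappa_2=0$, Lemmas \ref{lem:shift} and \ref{lem:FE} and Proposition \ref{prop:ps} give
\[
\varphi(\eta_1^m\eta_4^{d-m})(a)=a_1^mW_{(\beta_1-m+1,\,\beta_1-m,\,\nu_2,\,\nu_3)}(a)=a^\rho\langle p_1p_2p_3z_1^mz_4^{d-m}\rangle .
\]
If $\kappa_2\ge1$, we also apply \eqref{eq:one} to the last factor $\eta_T$, and add $\kappa_2-1$ to each entry of the parameter, which does not change $\widehat J$. This gives
\begin{align*}
\varphi(\eta_1^m\eta_4^{d-m}\eta_{12}^{\kappa_2-1}\eta_T)(a)
&=a_1^ma_3^{1-\kappa_2}\,W^T_{(\beta_1-m,\,\beta_1-m,\,\alpha_3,\,\alpha_4),\,(0,1,1,0)}(a)\\
&=a^\rho\langle(z_1z_4)^mz_4^{\kappa_1-1-2m}(C_2/S_2)^{\kappa_2-1}\Omega_T\rangle\\
&=a^\rho\langle z_1^mz_4^{d-m}w_{12}^{\kappa_2-1}\Omega_T\rangle .
\end{align*}
In case 3, (R2) replaces $\Omega_T$ by $p_1p_2p_3p_4w_T$. So the assertion holds for these monomials.

By Lemma \ref{lem:shift}, changing a factor $\eta_1$ to $\eta_2$, $\eta_4$ to $\eta_3$, or $\eta_{12}$ to $\eta_{13}$ applies $D_1$, $D_3$ or $D_2$ to $a^{-\mu}\langle P_l\rangle$. Here $a^\mu=y_1^{\beta_1}y_2^{\beta_1+\alpha_3}y_3^{\beta_1+\gamma'}$. After the $p_j$ are integrated out, (R2) shows that the integrand of $a^{-\mu}\langle P_l\rangle$ depends on $y_1,y_3$ only through $e^{-2\pi(Y_1+Y_3)}$. In case 3 it depends on $y_2$ only through $e^{-2\pi(1+u)Y_2}$. So $D_1$, $D_3$ and, in case 3, $D_2$ multiply $P_l$ by
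\[
\frac1{S_1}=\frac{z_2}{z_1},\qquad\frac1{S_2}=\frac{z_3}{z_4},\qquad\frac{1+u}{C_1C_2}=\frac{w_{13}}{w_{12}}.
\]
This settles case 2, and case 3 for $l_{14}+l_{23}+l_{24}+l_{34}\le1$. The $w_T$ satisfy \eqref{eq:rel}, because $(1+u)^2=C_1^2C_2^2+(S_1+S_2)^2$. Lemma \ref{lem:span} completes the proof.
\end{proof}

\subsection{The minimal $K$-type Whittaker functions}

\begin{thm}[{\cite[Theorems 5.14--5.16]{HIM}}]\label{thm:EF}
Let $\Pi_\sigma$ be irreducible. There is a $K$-homomorphism $\varphi_\sigma\colon\cR\to\Wh(\Pi_\sigma)$, factoring through the minimal $K$-type, such that for all $l$
\begin{align*}
\varphi_\sigma(\eta^l)(a)&=a^\rho a_4^{\gamma+\gamma'}\langle P_l\rangle(y)\\
&=\frac{y_1^{3/2}y_2^2y_3^{3/2}a_4^{\gamma+\gamma'}}{(4\pi i)^3}\iiint V_l(s)\,y_1^{-s_1}y_2^{-s_2}y_3^{-s_3}\,ds_1ds_2ds_3,
\end{align*}
on vertical lines with large real parts. The kernel $V_l=V[P_l]$ is given term by term by \eqref{eq:V}. It also has the following expressions.

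\smallskip\noindent
{\rm(a)} In case 1-(iii), with the parameters $\alpha=\nu$, $\gamma=\nu_1+\nu_2$, $\gamma'=\nu_3+\nu_4$,
\begin{gather*}
V_{12}=V[Y_2Y_3S_1C_2^2],\qquad V_{23}=V[Y_1Y_3C_1C_2],\\
V_{13}(s)=(2\pi)^{-1}(s_2+\nu_1+\nu_2-1)V_{12}(s_1,s_2-1,s_3).
\end{gather*}
The kernel $V_{T^c}$ is obtained from $V_T$ by exchanging $(\nu_1,\nu_2)$ and $(\nu_3,\nu_4)$.

\smallskip\noindent
{\rm(b)} In case 2-(ii),
\[
V_l=\begin{cases}(2\pi)^{-1}(s_2+\beta_1+\nu_2-1)\,V[z^lp_1p_3p_4'/p_2']&\text{if }l_{13}=1,\\
(2\pi)^{-1}(s_2+\beta_1+\nu_3-1)\,V[z^lp_1p_3p_4/p_2']&\text{if }l_{24}=1.\end{cases}
\]

\smallskip\noindent
{\rm(c)} In case 3, with $k=l_{12}+l_{34}$, $m=l_{13}+l_{24}$ and $n=l_{14}+l_{23}$,
\begin{align*}
V_l={}&(2\pi)^{-m}(s_2+\beta_1+\beta_2-m)_m\,\GC(s_1+\beta_1)\GC(s_3+\beta_1+2\nu_2)\\
&\times\sum_{j=0}^n\binom nj\frac1{4\pi i}\int\GC(s_2-q+\beta_1-m)\GC(q+\beta_2)\\
&\qquad\times B(s_1-q+l_1+j,\ s_2+2\nu_1+l_3+l_4+k)\\
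&\qquad\times B(s_3-q+2\nu_1+l_4+n-j,\ s_2+2\nu_2+l_1+l_2+k)\,dq .
\end{align*}
\end{thm}
\begin{proof}
Twisting by $\sgn(\det)$ does not change values on $A$. So for general $\nu$ the map exists by Proposition \ref{prop:ps} and (F3) in case 1, and by Proposition \ref{prop:general} in cases 2 and 3.

Fix a nonzero $K$-homomorphism $\cR\to\Pi_\sigma$, independent of $\nu$ in the compact picture. Let $\Psi_l$ be the Jacquet integral of the image of $\eta^l$, and put $\Theta_l(a)=a^\rho a_4^{\gamma+\gamma'}\langle P_l\rangle(y)$. Both are entire in $\nu$. By Lemma \ref{lem:K},
\[
\Theta_l(a)\Psi_{l'}(a')=\Theta_{l'}(a')\Psi_l(a)
\]
for general $\nu$, and hence for all complex $\nu$. If $\Pi_\sigma$ is irreducible, its Whittaker map is injective, so some $\Psi_{l'}(a')$ is nonzero. Thus $(\Theta_l)_l$ is a multiple of $(\Psi_l)_l$, and $\varphi_\sigma$ exists.

The Mellin--Barnes form is Lemma \ref{lem:Mellin}. In (a) we have $\varphi_\sigma(\eta_T)=W^T_{\nu,(1,1,0,0)}$ by Lemma \ref{lem:FE}. Proposition \ref{prop:ps} gives $V_{12}$ and $V_{23}$, and the second row of \eqref{eq:six} gives $V_{13}$. The last claim of (a) follows from \eqref{eq:equiv} and Lemma \ref{lem:FE}. Parts (b) and (c) follow from (R2), Lemma \ref{lem:Poch} and the binomial expansion of $(S_1+S_2)^n$.
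\end{proof}

Writing out each $B$ gives exactly the kernels $V_{\sigma,l}$ of \cite{HIM}, and passing from $\eta^l$ to $\xi^l$ gives their powers of $i$. The next section shows in particular that $\varphi_\sigma\neq0$.

\section{Test vectors for archimedean Bump--Friedberg integrals}

\subsection{$L$-factors and zeta integrals}
Let $\bar\kappa_j\in\{0,1\}$ be the parity of $\kappa_j$, and write $d=2n+b$ with $b\in\{0,1\}$. The factors $L(s,\Pi_\sigma)$ and $L(s,\Pi_\sigma,\wedge^2)$ attached to the Langlands parameter are as follows, where $L_0=\GR(s+\gamma+\bar\kappa_1)\GR(s+\gamma'+\bar\kappa_2)$.
\[
\begin{array}{c|c|c}
\text{case}&L(s,\Pi_\sigma)&L(s,\Pi_\sigma,\wedge^2)\\\hline
1&\prod_j\GR(s+\nu_j+\delta_j)&\prod_{j<k}\GR(s+\nu_j+\nu_k+|\delta_j-\delta_k|)\\
2&\GC(s+\beta_1)\prod_{j=2,3}\GR(s+\nu_j+\delta_j)&L_0\prod_{j=2,3}\GC(s+\beta_1+\nu_j)\\
3&\GC(s+\beta_1)\GC(s+\beta_2)&L_0\,\GC(s+\beta_1+\beta_2)\GC(s+\nu_1+\nu_2+\frac d2)
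\end{array}
\]
The product of the two $\varepsilon$-factors for $\psi$ is $i^{\omega-d}$. Here $\omega$ is $\sum\delta_j$, $\bar\kappa_1+\delta_2+\delta_3$ or $\bar\kappa_1+\bar\kappa_2$ in case 1, 2 or 3.

Let $\iota(g_1,g_2)\in G$ act by $g_1\in G_2$ on the coordinates $1,3$ and by $g_2\in G_2$ on the coordinates $2,4$. The integral of Bump and Friedberg \cite{BF} is
\[
Z(s_1,s_2,W,\Phi)=\iint W(\iota(g_1,g_2))\Phi((0,1)g_2)|\det g_1|^{s_1-\frac12}|\det g_2|^{s_2-s_1+\frac12}dg_1dg_2 .
\]
It is taken over $(N_2\backslash G_2)^2$, with the measure $4a_1^{-2}da_1da_2\,dk$ on $A_2K_2$ and $\int dk=1$. We fix $\Phi(x_1,x_2)=(ix_1+x_2)^be^{-\pi(x_1^2+x_2^2)}$. Its Fourier transform for $\psi$ is $\widehat\Phi=i^b\Phi$. Put $\widetilde W(g)=W(w_0{}^tg^{-1})$, where $w_0$ is the antidiagonal permutation matrix.

\subsection{Test vectors and the main result}
Let $E_{jk}$ be the right derivative along the symmetric matrix with $1$ at $(j,k)$ and $(k,j)$ and zeros elsewhere. Put $Q=\eta_1^2+\eta_3^2$ and $\varphi=\varphi_\sigma$. The fourteen test vectors of \cite{HIM} fall into five types.
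\begin{itemize}
\item[(A)] $\delta_3=0$ and $\kappa_1\kappa_2$ even:
\[W=\varphi\bigl(Q^n\{(-i)^{\bar\kappa_2}(\eta_4+i\eta_2)\}^b\eta_{24}^{\kappa_2}\bigr).\]
\item[(B)] $\kappa_1\kappa_2$ odd: with $v=Q^n\eta_{24}^{\kappa_2-1}$,
\[W=\tfrac1{4\pi i}\{E_{12}\varphi(v\xi_{12})-E_{23}\varphi(v\xi_{23})+E_{34}\varphi(v\xi_{34})+E_{14}\varphi(v\xi_{14})\}.\]
\item[(C)] $\delta_3=1$ and $\kappa_1$ odd: with $v=Q^n$,
\[W=\tfrac1{4\pi i}\{(iE_{23}-E_{34})\varphi(v\xi_1)+(E_{14}-iE_{12})\varphi(v\xi_3)\}.\]
\item[(D)] $\delta_3=1$ and $\kappa_1\ge2$ even: with $v=Q^{n-1}$,
\[W=\tfrac{-1}{4\pi}\{E_{12}\varphi(v\xi_3\xi_4)-E_{23}\varphi(v\xi_1\xi_4)+E_{34}\varphi(v\xi_1\xi_2)-E_{14}\varphi(v\xi_2\xi_3)\}.\]
\item[(E)] $\delta_3=1$ and $\kappa_1=0$: $W=(4\pi)^{-2}(E_{14}E_{23}-E_{12}E_{34})\varphi(1)$.
\end{itemize}

\begin{thm}[{\cite[Theorems 6.8--6.10]{HIM}}]\label{thm:BF}
Let $\Pi_\sigma$ be irreducible, with contragredient $\widetilde\Pi_\sigma$. Then
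\begin{align*}
Z(s_1,s_2,W,\Phi)&=L(s_1,\Pi_\sigma)L(s_2,\Pi_\sigma,\wedge^2),\\
Z(s_1,s_2,\widetilde W,\widehat\Phi)&=i^{\omega-d}L(s_1,\widetilde\Pi_\sigma)L(s_2,\widetilde\Pi_\sigma,\wedge^2).
\end{align*}
\end{thm}

The remaining subsections prove this, with $\mathrm{Re}\,s_1$ and $\mathrm{Re}\,s_2$ large.

\subsection{The basic integral}
Put $r=s_2+\gamma$, $r'=s_2+\gamma'$ and
\[
W'(a)=\iint_{K_2\times K_2}W(a\,\iota(k',k))(ik_{21}+k_{22})^b\,dk'dk .
\]
If $W'(a)=a^\rho a_4^{\gamma+\gamma'}\langle P\rangle(y)$, the Iwasawa decomposition gives
\[
Z:=Z(s_1,s_2,W,\Phi)=\Lambda[P]:=\GR(r+r'+b)\,V[P](s_1,s_2,s_1+s_2).
\]
At $s_3=s_1+s_2$, the beta factors in \eqref{eq:V} for $u^jS_1^{n_1}C_1^{n_2}S_2^{n_3}C_2^{n_4}$ are
\begin{equation}\label{eq:beta}
B(t+n_1,r+n_2)\,B(t+r+n_3,r'+n_4),\qquad t=s_1-q+j .
\end{equation}

\begin{lem}\label{lem:basic}
Let $M$ be a monomial in the $p_j^{\pm1},p_j'^{\pm1}$, with factors $H_j$ as in Lemma \ref{lem:Mellin}. Write $H_2(s)=\GR(s+\lambda_1)\GR(s+\lambda_2)$ and $H_4(s)=\GR(s+\lambda_3)\GR(s+\lambda_4)$. Let $c,b_1,b_2\in\{0,1\}$ with $b_1+b_2=b$, and suppose that
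\[
\textstyle\sum_j\lambda_j=\gamma+\gamma'+d,\qquad H_3(s+\gamma')=H_2(s+c+\lambda_3+\lambda_4).
\]
Then $\Lambda[Mu^cz_4^{b_1}z_2^{b_2}(1-u^2)^n]$ equals
\[
H_1(s_1)H_4(s_1+c)\cdot\GR(r+b_1)\GR(r'+b_2)H_2(s_2+\lambda_3)H_2(s_2+\lambda_4).
\]
\end{lem}
\begin{proof}
For $u^jz_4^{b_1}z_2^{b_2}$ the product \eqref{eq:beta} equals $B(r+b_1,r'+b_2)B(t,r+r'+b)$. Since $B(t,x)-B(t+2,x)=B(t,x+2)$, the factor $(1-u^2)^n$ changes the last argument to $r+r'+d=2s_2+\sum\lambda_j$. Barnes' second lemma \cite[\S6.2]{Ba} states that
\[
\frac1{4\pi i}\int H_2(s-q)H_4(q)B\bigl(x-q,2s+{\textstyle\sum}\lambda_j\bigr)dq=\frac{H_4(x)H_2(s+\lambda_3)H_2(s+\lambda_4)}{H_2(s+x+\lambda_3+\lambda_4)}.
\]
Take $s=s_2$ and $x=s_1+c$. The denominator cancels $H_3(s_1+s_2+\gamma')$.
\end{proof}

\subsection{Proof of the first identity}
Under $\iota(k',k)$ the polynomial $Q$ is invariant and $\eta_{24}$ is multiplied by $\det k$. It follows from the formulas for $W$ that $W$ is invariant when $b=0$, so that $W'=W$. When $b=1$ we have $W=W_4-iW_2$, where $(W_2,W_4)$ transforms like $(\xi_2,\xi_4)$. Then $W'=W_4$ by Schur orthogonality. Explicitly,
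\[
W'=\varphi(Q^n\eta_4^{\bar\kappa_1}\eta_2^{\bar\kappa_2}\eta_{24}^{\kappa_2})\ \text{ in (A)},\qquad
W'=\tfrac1{4\pi}\{E_{23}\varphi(v\xi_1)-E_{12}\varphi(v\xi_3)\}\ \text{ in (C)}.
\]
In type (A), Theorem \ref{thm:EF} now gives $P$, since $z_1^2+z_3^2=1-u^2$.

For $j<k$ let $\partial_{jk}\in\mathrm{Lie}(K)$ be given by $\xi_k\mapsto\xi_j$, $\xi_j\mapsto-\xi_k$, acting on $\cR$ as a derivation. The matrix defining $E_{jk}$ is twice a matrix unit minus $\partial_{jk}$. So for $v'\in\cR$,
\[
E_{jk}\varphi(v')(a)=4\pi i\,\delta_{k,j+1}\,y_j\varphi(v')(a)-\varphi(\partial_{jk}v')(a),
\]
with Kronecker's $\delta_{k,j+1}$. The same decomposition gives $W'=y_1y_3\varphi(1)$ in type (E), that is, $P=uY_1Y_3$. In types (B), (C), (D) we obtain
\begin{equation}\label{eq:Wprime}
W'=\sum_{j=1}^3y_j\varphi(v\tau_j)-\frac1{2\pi i}\varphi(\tau_2\,\partial_{23}v),
\end{equation}
where $(\tau_1,\tau_2,\tau_3)$ is $(\eta_{12},\eta_{23},\eta_{34})$, $(\eta_3,\eta_1,0)$ and $(\eta_3\eta_4,\eta_1\eta_4,\eta_1\eta_2)$, respectively. In (C) and (D) the last term follows from
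\[
\partial_{12}Q=2\xi_1\xi_2,\quad\partial_{23}Q=-2\xi_2\xi_3,\quad\partial_{34}Q=2\xi_3\xi_4,\quad\partial_{14}Q=2\xi_1\xi_4 .
\]
In (B) it follows because $\partial_{13}v=\partial_{24}v=0$, while $\sum_{j<k}\xi_{jk}\partial_{jk}$ kills each $\xi_{mm'}$ and sends $\xi_m$ to $\sum_j\xi_j\xi_{jm}\in\cI$.

Under the substitution $\eta_j\mapsto z_j$, $\eta_{jk}\mapsto w_{jk}$, the element $v$ becomes a polynomial $F(u)$, and $\partial_{23}v$ becomes $iC_1C_2(\deg v-u\frac d{du})F$. It suffices to check this on $\partial_{23}Q=2i\eta_2\eta_3$ and $\partial_{23}\eta_{24}=i\eta_{34}$. We compute the contribution to $P$ of one power $u^j$ in $F$. Put $h=(\deg v-j)/2\pi$, $x=s_1+\alpha_1$ and $t=s_1-q+j$. Note that $\deg v$ is $\alpha_1+\alpha_2-\gamma$ in (B) and (C), and one less in (D). In case 1 we have $h=0$. In the other cases we use (R2) freely.

\smallskip\noindent\emph{Type} (B). By \eqref{eq:Wprime} the contribution is
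\[
u^jC_1C_2\,p_1'p_3\{S_1p_2p_4'(p_1^2+p_2'^2-h)+S_2p_2'p_4(p_2^2+p_3'^2-h)\}.
\]
By (R1) the two inner brackets act as $(t+r)/2\pi$ and $(t+r+r')/2\pi$. Multiplied by \eqref{eq:beta}, they give
\[
\frac{\GR(t+1)\GR(r+1)\GR(r'+1)}{\GR(t+1+r+r')}\quad\text{and}\quad\frac{\GR(t)\GR(r+1)\GR(r'+1)}{\GR(t+r+r')}.
\]
Comparing with \eqref{eq:beta} for $u^{j+1}$ and $u^j$, we find
\[
Z=\frac{\GR(r+1)\GR(r'+1)}{\GR(r)\GR(r')}\,\Lambda[F(u)\,p_1'p_3(p_2'p_4+up_2p_4')].
\]

\smallskip\noindent\emph{Type} (C). The contribution is $u^jS_1C_1p_1'p_2p_3'\{p_1^2+C_2^2(p_2'^2-h)\}$. By (R1), $2\pi$ times the brace acts as $xS_2^2+(t+r)C_2^2$. Since $(t+r)B(t+r,r'+2)=r'B(t+r+2,r')$, this may be replaced by $(x+r')S_2^2$. The factor $x+r'$ is the effect of $2\pi p_3^2$. Hence
\[
Z=\Lambda[p_1'p_2p_3Y_3\,uz_4(1-u^2)^n].
\]

\smallskip\noindent\emph{Type} (D). The contribution is $u^{j+1}p_1'p_2p_3\{C_1^2Y_1+C_1^2C_2^2(Y_2-h)+C_2^2Y_3\}$. By (R2), $2\pi$ times the brace acts as
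\[
x(1-u^2)+(t+1+r)C_1^2C_2^2+r'C_2^2 .
\]
By \eqref{eq:beta}, the last two terms together contribute
\[
(r+r')B(t+1,r)B(t+1+r,r'+2)=r'B(r,r')B(t+1,r+r'+2),
\]
as does $r'(1-u^2)$. The factor $x+r'$ is the effect of $2\pi Y_3$. Hence
\[
Z=\Lambda[p_1'p_2p_3Y_3\,u(1-u^2)^n].
\]

Finally apply Lemma \ref{lem:Poch} when $\kappa_2\ge1$. Every case is then reduced to Lemma \ref{lem:basic}, with the following data and an extra factor $\varpi$.
\[
\begin{array}{l|c|c|c}
&M&c&\varpi\\\hline
\text{(A), }\kappa_1=0&1&0&1\\
\text{(A), }\kappa_1>\kappa_2=0&p_1p_2p_3&0&1\\
\text{(A), (B), }\kappa_2=1&p_1'p_3p_4/p_2'&0&(2\pi)^{-1}(s_2+\alpha_2+\alpha_4-1)\\
\text{(A), (B), }\kappa_2\ge2&p_1p_2p_3p_4Y_2^{-\kappa_2}&0&(2\pi)^{-\kappa_2}(s_2+\beta_1+\beta_2-\kappa_2)_{\kappa_2}\\
\text{(C), (D)}&p_1'p_2p_3Y_3&1&1\\
\text{(E)}&Y_1Y_3&1&1
\end{array}
\]
In each row both hypotheses of the lemma are read off from the exponents of $M$. So
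\[
Z=H_1(s_1)H_4(s_1+c)\cdot\varpi\,\GR(r+\bar\kappa_1)\GR(r'+\bar\kappa_2)H_2(s_2+\lambda_3)H_2(s_2+\lambda_4).
\]
The first two factors are $L(s_1,\Pi_\sigma)$. In the third row $\varpi$ turns $\GR(s_2+\alpha_2+\alpha_4-1)$ into $\GR(s_2+\alpha_2+\alpha_4+1)$. In the fourth it turns $\GC(s_2+\beta_1+\beta_2-\kappa_2)$ into $\GC(s_2+\beta_1+\beta_2)$. The remaining factors are therefore $L(s_2,\Pi_\sigma,\wedge^2)$. \qed

\subsection{Contragredient Whittaker functions}
We have $\widetilde\Pi_\sigma\cong\Pi_{\tilde\sigma}$, where $\tilde\sigma$ has $-\nu$ in place of $\nu$. Its parameters are
\[
(\alpha_2-\gamma,\ \alpha_1-\gamma,\ \alpha_4-\gamma',\ \alpha_3-\gamma'),\qquad-\gamma,\qquad-\gamma'.
\]
Let $m_0=\diag(-1,1,-1,1)=\iota(-1_2,1_2)$ and $W^\natural(g)=\widetilde W(m_0g)$. Then $W^\natural$ transforms by $\psi$ under $N$, and it has the same zeta integral as $\widetilde W$.

The matrix $w_0m_0$ has determinant $1$. It sends $\eta_j$ to $-i\eta_{5-j}$ and $\eta_{jk}$ to $\eta_{5-k,5-j}$. If $\tilde l$ is $l$ with its indices reflected in this way, then
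\[
\varphi_\sigma(\eta^l)^\natural(a)=(-i)^d\varphi_\sigma(\eta^{\tilde l})(w_0a^{-1}w_0).
\]
In the integral \eqref{eq:bracket} for the right side, substitute
\[
\theta_1\leftrightarrow\theta_2,\qquad p_j\leftrightarrow p_{4-j}'\quad(j\le3),\qquad p_4\leftrightarrow p_4' .
\]
This turns $P_{\tilde l}$ into $P_l$, up to (R2). Since $y_1y_2y_3=Y_1Y_2Y_3z_1z_4$, it turns the powers into those for $\tilde\sigma$. Thus $\varphi_\sigma(\eta^l)^\natural=(-i)^d\varphi_{\tilde\sigma}(\eta^l)$ on $A$, and hence on $G=NAK$.

The operation $\natural$ anticommutes with each $E_{jk}$, and $W$ involves operators of order $(\omega-b)/2$. So $W^\natural$ is $i^{\omega-b-d}$ times the test vector for $\tilde\sigma$. As $\widehat\Phi=i^b\Phi$, the second identity of Theorem \ref{thm:BF} follows from the first. \qed

\end{document}
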